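\documentclass[12pt,leqno]{amsart}
\usepackage[top=2.3cm,bottom=2cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Mn}{M_n(\C)}
\newcommand{\ot}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Pol}{{\rm Pol}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Span}{{\rm Span}}
\newcommand{\Linf}{{\rm L}^\infty}
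\title{Generalized free wreath products as amalgamated free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fima and Troupel on exactness, the Haagerup property, hyperlinearity and coamenability of generalized free wreath products. We show that the reduced C*-algebra and the von Neumann algebra, once tensored with a matrix algebra, are amalgamated free products of two explicit algebras. The three stability results follow, with no ergodicity assumption. Coamenability is settled by the inequality $1/|G|+1/|H|\geq 1$.
\end{abstract}

\maketitle

\section{Introduction}

Wreath products describe the symmetries of a family of identical objects. In Woronowicz's theory of compact quantum groups (CQG) \cite{Wo98}, this role is played by Bichon's free wreath product $G\wr_*S_N^+$ \cite{Bi04}. The construction was later extended to quantum symmetries of finite dimensional C*-algebras \cite{FP16,TW18}, and an amalgam was added in \cite{Fr21}. Fima and Troupel \cite{FT25} gave a general definition by generators and relations. It takes a CQG $G$, a dual quantum subgroup $F$ of $G$ and an action $\beta$ of a CQG $H$ on a finite dimensional C*-algebra $B$, and it produces a CQG $G\wr_{*,\beta,F}H$.

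This paper gives a simpler proof of their main result. As in \cite{FT25}, \textit{exactness} of the dual $\widehat G$ refers to the C*-algebra $C_r(G)$, and the \textit{Haagerup property} refers to the von Neumann algebra $\Linf(G)$. For $G$ of Kac type, \textit{hyperlinearity} of $\widehat G$ means that $\Linf(G)$, with its Haar trace, is Connes embeddable. \textit{Coamenability} of $G$ means that $C(G)\to C_r(G)$ is injective.

\begin{theoremA}\label{ThmA}
Let $\GG=G\wr_{*,\beta,F}H$.
\begin{enumerate}
\item Exactness of $\widehat\GG$ is equivalent to exactness of $\widehat G$ and $\widehat H$.
\item When $\Irr(F)$ is finite, the Haagerup property for $\widehat\GG$ is equivalent to the Haagerup property for $\widehat G$ and $\widehat H$.
\item $\GG$ is Kac exactly when $G$ and $H$ are. When they are, and $F$ is coamenable, hyperlinearity of $\widehat\GG$ is equivalent to hyperlinearity of $\widehat G$ and $\widehat H$.
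\item Let $\beta$ be ergodic, $F$ trivial, and $G$, $H$ non-trivial. Then $\GG$ is coamenable exactly when $G\simeq H\simeq\Z_2$ and $B$ is $\C$ or $\C^2$.
\end{enumerate}
\end{theoremA}

For ergodic $\beta$ this is \cite[Theorem A]{FT25}. We do not need ergodicity in $(1)$--$(3)$. The case of $G\wr_*S_N^+$ goes back to \cite{FT24}, and exactness for the Fima--Pittau construction to \cite{FP16}. More recently, Fima and Qiu \cite{FQ25} computed the Haar moments when $H$ is finite and acts on itself. The other results of \cite{FT25} (amenability and factoriality of $\Linf(\GG)$, primeness, Cartan subalgebras, K-theory) are not considered here.

The proof in \cite{FT25} cuts $C(\GG)$ into one subalgebra for each matrix block of $B$. Each of these is amplified and written as an amalgamated free product, and the amplifications are glued into an auxiliary algebra containing $C(\GG)$. We treat all the blocks at once, by putting the center $Z$ of $B$ into the amalgam. View $B$ as an algebra of block diagonal matrices in $\Mn$, each block occurring once, and consider the finite dimensional C*-algebra
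$$D:=\Span\big((Z\ot1)\beta(B)\big)\subset\Mn\ot\Pol(H).$$

\begin{theoremA}\label{ThmB}
For every action $\beta$ there is an isomorphism
$$\Mn\ot\Linf(\GG)\simeq\big(\Mn\ot\Linf(H)\ot\Linf(F)\big)\underset{D\ot\Linf(F)}{*}\big(D\ot\Linf(G)\big).$$
It maps $\Mn\ot C_r(\GG)$ onto the corresponding reduced amalgamated free product of C*-algebras.
\end{theoremA}

When $B$ is a full matrix algebra and $\beta$ is ergodic, this is the decomposition of a single block in \cite[Sections 4 and 5]{FT25}, which was our starting point. Recovering an algebra of matrix coefficients from a free product with $\Mn$ is an idea of Brown \cite{Br81}, and amalgamating over diagonal matrices is inspired by Ueda's description of HNN extensions \cite{Ue08}. The Haar state is identified, as in \cite{Wa95,FT24,FT25}, by showing that reduced words span an invariant subspace.

Section \ref{SecPrelim} contains the background and two short lemmas. In particular, the conditional expectation onto $D$ is obtained there from the Woronowicz characters, and its kernel is invariant because it is the orthogonal complement of an invariant subspace. This replaces the computations with $\delta$-forms and coefficients in \cite[Section 2.3]{FT25}.

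Section \ref{SecFwp} recalls the construction of $\GG$. In Section \ref{SecHaar} we compute its Haar state and prove Theorem \ref{ThmB}, see Theorem \ref{ThmHaar}.

Theorem \ref{ThmA} is proved in Section \ref{SecApprox}. Items $(1)$--$(3)$ take one application each of the general permanence theorems for amalgamated free products that are also used in \cite{FT25}. For $(4)$, the argument of \cite{FT25} relies on structure results for free product von Neumann algebras, and on classifying the CQG with three irreducible representations and the ergodic actions of $\Z_p$ and $\widehat{S_3}$. We show directly that coamenability forces
$$\frac1{|G|}+\frac1{|H|}\geq1,\qquad\text{where }|G|:=\dim\Pol(G).$$
No result of \cite{FT24,FT25} is used in the proofs.

\section{Preliminaries}\label{SecPrelim}

C*-algebras and preduals are separable, and inclusions and $*$-homomorphisms are unital. According to the context, $\ot$ is the algebraic, minimal or von Neumann tensor product. We write $\Tr$ for the non-normalized trace of a matrix algebra.

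\subsection{Operator algebras}\label{SecOA}

Let $E_i:\Mcal_i\to\Ncal$, $i=1,2$, be faithful normal conditional expectations onto a common von Neumann subalgebra. A \textit{reduced word} is a non-empty product whose letters lie alternately in $\ker E_1$ and $\ker E_2$. The amalgamated free product $\Mcal=\Mcal_1*_\Ncal\Mcal_2$ is generated by $\Mcal_1$ and $\Mcal_2$, and has a faithful normal conditional expectation $E:\Mcal\to\Ncal$ which vanishes on reduced words. There are also faithful normal conditional expectations $E_{\Mcal_i}:\Mcal\to\Mcal_i$ with $E\circ E_{\Mcal_i}=E$, and $E_{\Mcal_1}$ vanishes on every reduced word having a letter in $\ker E_2$. See \cite{Ue99,BO08}.

We use the following permanence theorems.
\begin{enumerate}
\item[(P1)] Let $A_0\subset A_i\subset\Mcal_i$ be C*-subalgebras with $E_i(A_i)=A_0$, $i=1,2$. As $E$ is faithful, $C^*(A_1,A_2)\subset\Mcal$ is the reduced free product of $A_1$ and $A_2$ over $A_0$. It is exact if $A_1$ and $A_2$ are \cite[Theorem 3.2]{Dy04}.
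\item[(P2)] If $\Ncal$ is finite dimensional and $\Mcal_1,\Mcal_2$ have the Haagerup property, then so does $\Mcal$ \cite[Corollary 8.2]{CKSVW23}.
\item[(P3)] Let $\tau$ be a faithful normal state on $\Ncal$ such that both $\tau\circ E_i$ are traces. Then $\tau\circ E$ is a trace. If moreover $\Ncal$ is hyperfinite and $\Mcal_1,\Mcal_2$ are Connes embeddable, then $\Mcal$ is Connes embeddable \cite[Corollary 4.5]{BDJ08}.
\end{enumerate}
All three properties pass to tensor products. Exactness and embeddability pass to subalgebras. The Haagerup property is independent of the chosen state and passes to ranges of faithful normal conditional expectations. See \cite{BO08,CS15,OT15}.

The next lemma is a form of the classical ping-pong argument, compare \cite{Po75,Av82}.

\begin{lemma}\label{LemPingPong}
Let $\pi$ be a representation of a C*-subalgebra $A\subset\Mcal$ and let $x_i\in A\cap\Mcal_i$, $i=1,2$. If $\pi(x_1)^*$ and $\pi(x_2)^*$ fix a common unit vector $\xi$, then
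$$\Vert E(x_1^*x_1)\Vert+\Vert E(x_2^*x_2)\Vert\geq1.$$
\end{lemma}

\begin{proof}
Represent $\Mcal$ on the GNS space $K$ of a faithful normal state preserved by $E$. Then $K=K_0\oplus K_1\oplus K_2$, where $K_0$ is the closure of $\Ncal$ and, for $i=1,2$, $K_i$ is the closed span of the reduced words starting in $\ker E_i$. Let $Q_1$ be the projection onto $K_2$ and $Q_2:=1-Q_1$. The algebra $\Ncal$ preserves each summand, $\ker E_1$ maps $K_2$ into $K_1$, and $\ker E_2$ maps $K_0\oplus K_1$ into $K_2$. Hence $Q_iyQ_i=E(y)Q_i$ for $y\in\Mcal_i$, so that
$$\Vert x_iQ_ix_i^*\Vert=\Vert Q_ix_i^*x_iQ_i\Vert\leq\Vert E(x_i^*x_i)\Vert.$$
Extend $\langle\xi,\pi(\cdot)\xi\rangle$ to a state $\theta$ on $\Lcal(K)$. Since $\theta((x_i-1)(x_i-1)^*)=0$, the Cauchy--Schwarz inequality gives $\theta(Q_i)=\theta(x_iQ_ix_i^*)\leq\Vert E(x_i^*x_i)\Vert$. Sum over $i$.
\end{proof}

\subsection{Compact quantum groups}\label{SecCQG}

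We refer to \cite{Wo98,NT13} for the general theory. For a CQG $G$, $\Pol(G)$ is its Hopf $*$-algebra, with comultiplication $\Delta_G(a)=\sum a_{(1)}\ot a_{(2)}$, counit $\varepsilon_G$ and antipode $S$, and $C(G)$ is the enveloping C*-algebra. The Haar state $h_G$ is faithful on $\Pol(G)\subset C_r(G)\subset\Linf(G)$. Its modular group is given by
\begin{equation}\label{EqModular}
\sigma^{h_G}_t(a)=\sum f_{it}(a_{(1)})\,a_{(2)}\,f_{it}(a_{(3)}),\qquad a\in\Pol(G).
\end{equation}
Here the Woronowicz characters $f_{it}:\Pol(G)\to\C$, $t\in\R$, are $*$-homomorphisms which form a pointwise continuous group under convolution. If $G$ is Kac, i.e. $h_G$ is a trace, then $f_{it}=\varepsilon_G$.

We will use the standard criterion for being a CQG \cite{Wa95,Wo98}. Let $\Delta:C\to C\ot C$ be a $*$-homomorphism. Suppose that the C*-algebra $C$ is generated by the entries of a family of unitary matrices $w$ such that $\Delta(w_{ij})=\sum_kw_{ik}\ot w_{kj}$ and $\overline w:=(w_{ij}^*)$ is invertible. Then $(C,\Delta)$ is a CQG, and these entries generate its Hopf $*$-algebra.

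A CQG $F$ is a \textit{dual quantum subgroup} of $G$ if $\Pol(F)$ is a Hopf $*$-subalgebra of $\Pol(G)$. Then $\Pol(G)=\Pol(F)\oplus\Pol(G)^\circ$, where $\Pol(G)^\circ$ is spanned by the coefficients of the representations in $\Irr(G)\setminus\Irr(F)$. In particular $\Delta_G(\Pol(G)^\circ)\subset\Pol(G)^\circ\ot\Pol(G)^\circ$. The projection onto $\Pol(F)$ extends to a faithful normal conditional expectation $E_F:\Linf(G)\to\Linf(F)$, which preserves the Haar states and maps $C_r(G)$ onto $C_r(F)$ \cite{Ve04}.

For a finite non-empty set $X\subset\Irr(G)$, put $m_X:=\sum_{v\in X}\dim(v)^2$ and $e_X:=m_X^{-1}\sum_{v\in X}\dim(v)\chi_v$, where $\chi_v=\sum_iv_{ii}$. The $\chi_v$ are orthonormal, so
\begin{equation}\label{EqeX}
\varepsilon_G(e_X)=1\quad\text{and}\quad h_G(e_X^*e_X)=1/m_X.
\end{equation}
Note that $|G|:=\dim\Pol(G)=\sup_Xm_X$, and that $|G|=2$ only for $G\simeq\Z_2$. If $|G|<\infty$, then $G$ is Kac \cite{VD97}, and for $e:=e_{\Irr(G)}$ the orthogonality relations read $h_G(e^*a)=\varepsilon_G(a)/|G|$. By faithfulness of $h_G$ we get $e^*a=\varepsilon_G(a)e^*$. Thus $e$ is a projection, and
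\begin{equation}\label{EqIntegral}
h_G(e)=1/|G|\quad\text{and}\quad ea=\varepsilon_G(a)e\quad\text{for all }a\in\Pol(G).
\end{equation}

\subsection{Actions on finite dimensional C*-algebras}\label{SecActions}

Fix an \textit{action} of a CQG $H$ on a finite dimensional C*-algebra $B$, that is, a $*$-homomorphism $\beta:B\to B\ot\Pol(H)$ with $(\id\ot\Delta_H)\beta=(\beta\ot\id)\beta$ and $(\id\ot\varepsilon_H)\beta=\id$. Averaging a faithful state gives a faithful invariant state $\psi$, which makes $B$ a Hilbert space. Let $L:B\to\Lcal(B)$ be left multiplication. The formula $u(b\ot a)=\beta(b)(1\ot a)$ defines a unitary representation $u\in\Lcal(B)\ot\Pol(H)$ \cite{Ba99}, and multiplicativity of $\beta$ gives
\begin{equation}\label{EqImplement}
u(L(b)\ot1)u^*=(L\ot\id)\beta(b).
\end{equation}
The action is \textit{ergodic} if its fixed points are scalar. In that case $(\id\ot h_H)\beta=\psi(\cdot)1$.

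Write $B=\bigoplus_\kappa M_{N_\kappa}(\C)\subset\Mn$ with $n=\sum_\kappa N_\kappa$, and let $z_\kappa$ be the unit of the block $\kappa$. The center $Z=\Span\{z_\kappa\}$ has commutant $B$ in $\Mn$. Since $Z\ot1$ commutes with $\beta(B)$, the space $D=\Span((Z\ot1)\beta(B))$ is a finite dimensional $*$-subalgebra of $\Mn\ot\Pol(H)$.

\begin{lemma}\label{LemD}
There is a faithful state $\omega$ on $\Mn$, tracial if $H$ is Kac, with the following properties.
\begin{enumerate}
\item There is a faithful normal conditional expectation $E_D:\Mn\ot\Linf(H)\to D$ which preserves $\mu:=\omega\ot h_H$.
\item The space $D^\circ:=\ker E_D\cap(\Mn\ot\Pol(H))$ satisfies $(\id\ot\Delta_H)(D^\circ)\subset D^\circ\ot\Pol(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$. The maps $\alpha_t:=(\id\ot f_{it})\beta$ form a continuous one parameter group of automorphisms of $B$. Hence $\alpha_t=\Ad(k^{it})$ for some positive invertible $k\in B$, and we take $k=1$ if $H$ is Kac. Let $\omega$ be the state proportional to $\Tr(k^{-1}\cdot)$. Its modular group $\Ad(k^{-it})$ fixes $Z$ and restricts to $\alpha_{-t}$ on $B$. By \eqref{EqModular} one has $(\id\ot\sigma_t^{h_H})\beta=(\alpha_t\ot\id)\circ\beta\circ\alpha_t$, that is, $\sigma_t^\mu\circ\beta=\beta\circ\alpha_t$. Therefore $\sigma_t^\mu(D)=D$ for all $t$, and $E_D$ exists by Takesaki's theorem \cite{Ta72}.

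$(2)$. Put $\delta:=\id\ot\Delta_H$, so that $(\mu\ot\id)\delta=\mu(\cdot)1$. Since $\delta((z\ot1)\beta(b))=(z\ot1\ot1)(\beta\ot\id)\beta(b)$, we have $\delta(D)\subset D\ot\Pol(H)$. Given $d\in D$, write $\delta(d)=\sum d_{(0)}\ot d_{(1)}$ with $d_{(0)}\in D$. The antipode identity gives $d\ot1=\sum\delta(d_{(0)})(1\ot S(d_{(1)}))$. Hence, for $x\in D^\circ$,
$$(\mu\ot\id)\big((d^*\ot1)\delta(x)\big)=\sum S(d_{(1)})^*\,(\mu\ot\id)\delta(d_{(0)}^*x)=\sum S(d_{(1)})^*\,\mu(d_{(0)}^*x)=0.$$
This proves $(2)$, because $D^\circ$ is the $\mu$-orthogonal complement of $D$ in $\Mn\ot\Pol(H)$.
\end{proof}

\section{Generalized free wreath products}\label{SecFwp}

Let $\beta$ be as above and let $F$ be a dual quantum subgroup of $G$. Following \cite{FT25}, $C(\GG)$ is the universal C*-algebra generated by commuting images of $C(H)$ and $C(F)$ and by the entries of a $*$-homomorphism $\rho:C(G)\to B\ot C(\GG)$, subject to
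\begin{equation}\label{EqRelations}
\rho(a)\beta(b)=\beta(b)\rho(a)\quad\text{and}\quad\rho(f)=1\ot f\qquad(a\in C(G),\ b\in B,\ f\in C(F)).
\end{equation}
It exists because the entries of $\rho(a)$ have norm at most $\Vert a\Vert$ in every representation. The relations are satisfied in $C(H)\ot C(G)$ by $\rho(a)=1\ot1\ot a$, so we may view $\Pol(H)\ot\Pol(F)\subset C(\GG)$.

The next proposition is the construction of $\GG=G\wr_{*,\beta,F}H$ in \cite[Section 3]{FT25}. For completeness we give a condensed version of its proof.

\begin{proposition}\label{PropFwp}
$C(\GG)$ is the maximal C*-algebra of a CQG whose comultiplication $\Delta$ extends $\Delta_H$ and $\Delta_F$ and satisfies
\begin{equation}\label{EqDelta}
(\id\ot\Delta)\rho(a)=\sum\big(\rho(a_{(1)})\ot1\big)\,(\beta\ot\id)\big(\rho(a_{(2)})\big),\qquad a\in\Pol(G).
\end{equation}
The algebra $\Pol(\GG)$ is generated by $\Pol(H)$ and the entries of $\rho(\Pol(G))$, and $(\id\ot\varepsilon_\GG)\rho=\varepsilon_G(\cdot)1$.
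\end{proposition}

\begin{proof}
By \eqref{EqRelations}, $\gamma(a\ot b):=\rho(a)\beta(b)$ defines a $*$-homomorphism on $C(G)\ot B$. The right side of \eqref{EqDelta} is then the $*$-homomorphism $(\gamma\ot\id)(\id\ot\rho)\Delta_G$. Its range commutes with $(\gamma\ot\id)(1\ot\beta(b))=(\id\ot\Delta_H)\beta(b)$, and it sends $f\in C(F)$ to $1\ot\Delta_F(f)$. So $\Delta$ exists by universality, and
$$(\id\ot\Delta)\gamma=(\gamma\ot\id)(\id\ot\gamma)(\Delta_G\ot\id).$$
Let $v$ be a finite dimensional unitary representation of $G$ and $(b_k)$ an orthonormal basis of $B$. The entries of the unitary $w:=(\id\ot(L\ot\id)\rho)(v)\,u_{23}$ are determined by $\gamma(v_{ij}\ot b_l)=\sum_kb_k\ot w_{ik,jl}$. The identity above gives $\Delta(w_{ik,jl})=\sum_{r,s}w_{ik,rs}\ot w_{rs,jl}$. Taking adjoints, $\gamma(v_{ij}^*\ot b_l^*)=\sum_kb_k^*\ot w_{ik,jl}^*$. Thus $\overline w$ is the matrix of the invertible element $(\id\ot(L\ot\id)\rho)(\overline v)\,u_{23}$ with respect to the basis $(b_k^*)$.

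Since $\rho(a)=\gamma(a\ot1)$, the entries of all the $w$ and the entries of $\rho(\Pol(G))$ generate the same $*$-algebra together with $\Pol(H)$. This $*$-algebra is dense, so the criterion of Section \ref{SecCQG} applies. By universality $C(\GG)$ is its enveloping C*-algebra. The formula for the counit follows from $\varepsilon_\GG(w_{ik,jl})=\delta_{ij}\delta_{kl}$.
\end{proof}

\section{The amalgamated free product and the Haar measure}\label{SecHaar}

We work in $\Mn\ot C(\GG)$ and write $\delta:=\id\ot\Delta$. The role of $D$ comes from the following observation. An element of $\Mn\ot C(\GG)$ lies in $B\ot C(\GG)$ exactly when it commutes with $Z\ot1$. So the two conditions that $\rho$ takes values in $B\ot C(\GG)$ and commutes with $\beta(B)$ amount to the single condition that \textit{$\rho$ commutes with $D$}.

\subsection{Reduced operators}

Put $\Pcal:=\Mn\ot\Pol(H)\ot\Pol(F)$ and $\Pcal^\circ:=D^\circ\ot\Pol(F)$. Let $W$ be the linear span of the products
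\begin{equation}\label{EqWord}
x_0\,\rho(a_1)\,x_1\cdots x_{k-1}\,\rho(a_k)\,x_k
\end{equation}
with $k\geq1$, $a_1,\dots,a_k\in\Pol(G)^\circ$, $x_0,x_k\in\Pcal$ and $x_1,\dots,x_{k-1}\in\Pcal^\circ$.

\begin{lemma}\label{LemWords}
One has $\Mn\ot\Pol(\GG)=\Pcal+W$ and $\delta(W)\subset W\ot\Pol(\GG)$.
\end{lemma}

\begin{proof}
The entries of $\rho(a)$ are recovered from the matrix units by $1\ot\rho(a)_{ij}=\sum_r(e_{ri}\ot1)\rho(a)(e_{jr}\ot1)$. Hence $\Mn\ot\Pol(\GG)$ is spanned by the products \eqref{EqWord} with $k\geq0$ and arbitrary $x_i\in\Pcal$, $a_i\in\Pol(G)$. Decompose each $a_i$ along $\Pol(F)\oplus\Pol(G)^\circ$, and each $x_i$ with $0<i<k$ along $(D\ot\Pol(F))\oplus\Pcal^\circ$. For $k\geq1$, one of the resulting terms is in $W$. All the others can be shortened, because $\rho(f)\in\Pcal$ and $\rho(a)(d\ot f)\rho(a')=\rho(afa')d$ for $f\in\Pol(F)$ and $d\in D$. The first assertion follows by induction on $k$.

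Clearly $\delta(\Pcal)\subset\Pcal\ot\Pol(\GG)$, and $\delta(\Pcal^\circ)\subset\Pcal^\circ\ot\Pol(\GG)$ by Lemma \ref{LemD}. By \eqref{EqDelta},
$$\delta\big(\rho(\Pol(G)^\circ)\big)\subset\Span\big(\rho(\Pol(G)^\circ)D\big)\ot\Pol(\GG).$$
Apply $\delta$ to each letter of \eqref{EqWord}. Each extra factor from $D$ is absorbed by the next letter, since $D\Pcal\subset\Pcal$ and $D\Pcal^\circ\subset\Pcal^\circ$. This proves the second assertion.
\end{proof}

\subsection{The reduced C*-algebra and the von Neumann algebra}

Consider
$$\Mcal_1:=\Mn\ot\Linf(H)\ot\Linf(F),\qquad\Mcal_2:=D\ot\Linf(G),\qquad\Ncal:=D\ot\Linf(F),$$
with $E_1:=E_D\ot\id$ and $E_2:=\id\ot E_F$, and let $\Mcal:=\Mcal_1*_\Ncal\Mcal_2$. The faithful normal state $\varphi:=(\mu\vert_D\ot h_F)\circ E$ restricts to $\omega\ot h_H\ot h_F$ on $\Mcal_1$ and to $\mu\vert_D\ot h_G$ on $\Mcal_2$. Let $A\subset\Mcal$ be the C*-algebra generated by
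$$A_1:=\Mn\ot C_r(H)\ot C_r(F)\quad\text{and}\quad A_2:=D\ot C_r(G).$$
It is their reduced free product over $D\ot C_r(F)$. Here is the precise form of Theorem \ref{ThmB}.

\begin{theorem}\label{ThmHaar}
There is an isomorphism $\Mn\ot\Linf(\GG)\to\Mcal$ which is the identity on $\Pcal$ and sends $\rho(a)$ to $1\ot a\in\Mcal_2$ for $a\in\Pol(G)$. It carries $\omega\ot h_\GG$ to $\varphi$ and $\Mn\ot C_r(\GG)$ onto $A$.
\end{theorem}

\begin{proof}
Write $\Mcal=\Mn\ot\Mcal^c$, where $\Mcal^c\supset\Linf(H)\ot\Linf(F)$ is the relative commutant of $\Mn\subset\Mcal_1$. The $*$-homomorphism $C(G)\to\Mcal_2$, $a\mapsto1\ot a$, commutes with $D$. So it takes values in $B\ot\Mcal^c$ and commutes with $\beta(B)$. By amalgamation, it sends $f\in\Pol(F)$ to $1\ot1\ot f\in\Mcal_1$. The universal property of $C(\GG)$ gives a $*$-homomorphism $C(\GG)\to\Mcal^c$, whose amplification
$$\Phi:\Mn\ot C(\GG)\to\Mcal$$
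is the identity on $\Pcal$ and sends $\rho(a)$ to $1\ot a$. The range of $\Phi$ is $A$, which is weakly dense in $\Mcal$.

Let $\phi:=\varphi\circ\Phi$. A product \eqref{EqWord} spanning $W$ is mapped by $\Phi$ to $x_0yx_k$, where $y$ is a reduced word starting in $\ker E_2$. As $E_{\Mcal_1}(x_0yx_k)=x_0E_{\Mcal_1}(y)x_k=0$, the state $\phi$ vanishes on $W$. It follows that
$$(\phi\ot\id)\delta(x)=\phi(x)1\qquad\text{for all }x\in\Mn\ot\Pol(\GG)=\Pcal+W.$$
Indeed, on $W$ both sides vanish by Lemma \ref{LemWords}, and on $\Pcal$ this is the invariance of $h_H$ and $h_F$. Applying $h_\GG$ and using its invariance, we find
$$\phi(x)=(\phi\ot h_\GG)\delta(x)=\phi\big((\id\ot h_\GG)(x)\ot1\big)=(\omega\ot h_\GG)(x).$$
So $\Phi$, acting on ${\rm L}^2(\Mcal,\varphi)$, is a GNS representation of $\omega\ot h_\GG$. Since $\varphi$ is faithful, the uniqueness of the GNS construction concludes the proof.
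\end{proof}

\section{Approximation properties}\label{SecApprox}

From now on we identify $\Mcal=\Mn\ot\Linf(\GG)$ and $A=\Mn\ot C_r(\GG)$.

\subsection{Exactness, Haagerup property and hyperlinearity}

Tensoring with $\Mn$ affects none of these properties, so it suffices to study $A$ and $\Mcal$.

\begin{proof}[Proof of Theorem \ref{ThmA}, items $(1)$--$(3)$]
$(1)$. If $A$ is exact, so are its subalgebras $C_r(G)$ and $C_r(H)$. Conversely, if these two are exact, then so is $C_r(F)\subset C_r(G)$. Hence $A_1$ and $A_2$ are exact and (P1) applies.

$(2)$. Both $\Linf(H)\subset\Mcal_1$ and $\Linf(G)\subset\Mcal_2$ are ranges of faithful normal conditional expectations on $\Mcal$, so they inherit the Haagerup property from $\Mcal$. Conversely, suppose that they have it and that $\Irr(F)$ is finite. Then $\Mcal_1$ and $\Mcal_2$ have it, $\Ncal$ is finite dimensional, and (P2) applies.

$(3)$. If $G$ and $H$ are Kac, then $\omega$ is a trace, so $\varphi$ is tracial on $\Mcal_1$ and on $\Mcal_2$. By (P3), $\varphi=\omega\ot h_\GG$ is a trace. Conversely, if $h_\GG$ is a trace, so is its restriction $h_H$. Then $\omega$ is a trace, hence so are $\varphi$ and its restriction $h_G$.

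In the Kac case the inclusions of $\Linf(G)$ and $\Linf(H)$ in $\Mcal$ preserve the traces, so they inherit embeddability from $\Mcal$. Conversely, if they are embeddable, so are $\Linf(F)\subset\Linf(G)$, $\Mcal_1$ and $\Mcal_2$. When $F$ is coamenable, $\Linf(F)$ is injective \cite{BT03}. Then $\Ncal$ is hyperfinite \cite{Co76} and (P3) applies.
\end{proof}

\subsection{Coamenability}

Ergodicity enters through the following computation.

\begin{lemma}\label{LemIndex}
Suppose that $\beta$ is ergodic and $|H|<\infty$, and let $e:=e_{\Irr(H)}$. There is a rank one projection $p\in\Mn$ such that $\Vert E_D(p\ot e)\Vert=1/|H|$.
\end{lemma}

\begin{proof}
As $H$ is Kac, $E_D$ preserves the trace $\tau:=\Tr\ot h_H$ of $\Mn\ot\Pol(H)$. Apply the analogous trace of $\Lcal(B)\ot\Pol(H)$ to \eqref{EqImplement}. By ergodicity we get
$$\dim(B)\,\psi(b)=\Tr(L(b))=\sum_\kappa N_\kappa\Tr(z_\kappa b),\qquad b\in B.$$
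Choose a unit vector $\xi\in\C^n$ with $\Vert z_\kappa\xi\Vert^2=N_\kappa^2/\dim(B)$ for all $\kappa$. Let $p$ be the projection onto $\C\xi$, and $p_\kappa\in z_\kappa B$ the projection onto $\C z_\kappa\xi$. Then $z_\kappa pz_\kappa=\frac{N_\kappa^2}{\dim(B)}p_\kappa$, and $q:=\sum_\kappa(z_\kappa\ot1)\beta(p_\kappa)$ is a projection in $D$. For $d=(z_\kappa\ot1)\beta(b)$ we have
$$\tau(qd)=N_\kappa\,\psi(p_\kappa b)=\frac{N_\kappa^2}{\dim(B)}\Tr(p_\kappa b)=\Tr(pz_\kappa b)=|H|\,\tau\big((p\ot e)d\big).$$
The last equality comes from \eqref{EqIntegral}, which gives $(p\ot e)d=pz_\kappa b\ot e$. Such elements $d$ span $D$, hence $E_D(p\ot e)=q/|H|$. Finally $q\neq0$, since $E_D$ is faithful.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}, item $(4)$]
Here $\Ncal=D$. Suppose that $\GG$ is coamenable, so that $\pi:=\id\ot\varepsilon_\GG$ is a representation of $A$ on $\C^n$. For a finite non-empty $X\subset\Irr(G)$, the element $x_2:=\rho(e_X)\in A_2$ satisfies $\pi(x_2)=1$ and $E(x_2^*x_2)=1/m_X$, by \eqref{EqeX}. Apply Lemma \ref{LemPingPong} and let $X$ increase. With the convention $1/\infty=0$, we obtain
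\begin{equation}\label{EqKey}
\Vert E_D(x^*x)\Vert\geq1-\frac1{|G|}\geq\frac12\qquad\text{whenever }x\in A_1\text{ and }\pi(x)\text{ is a non-zero projection.}
\end{equation}

First take $x=1\ot e_Y$, with $Y\subset\Irr(H)$ finite and non-empty. Since $\mu$ is faithful and $D$ is finite dimensional, there is a constant $c$ with $\Vert d\Vert\leq c\,\mu(d)$ for all positive $d\in D$. Then \eqref{EqKey} and \eqref{EqeX} give $1/2\leq c/m_Y$ for all $Y$, so $|H|<\infty$.

Next take $x=p\ot e$ as in Lemma \ref{LemIndex}, for which $\pi(x)=p$. Now \eqref{EqKey} reads
$$\frac1{|G|}+\frac1{|H|}\geq1.$$
As $|G|,|H|\geq2$, this forces $G\simeq H\simeq\Z_2$. By ergodicity $B=\C1\oplus B_-$, where $B_-$ is the $(-1)$-eigenspace of the generator of $H$. If $b,b'\in B_-$ and $b\neq0$, then $bb^*\neq0$ and $b^*b'$ are fixed, hence scalar, and $(bb^*)b'=b(b^*b')$ shows that $b'\in\C b$. Thus $B$ is $\C$ or $\C^2$.

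Conversely, let $G=H=\Z_2$, and let $s\in C(G)$ be the non-trivial group-like unitary. The group $\Gamma:=\Z_2*\Z_2$ is amenable, so its canonical trace $\tau_\Gamma$ is faithful on $C^*(\Gamma)$. If $B=\C$, then \eqref{EqRelations} and \eqref{EqDelta} give $\GG=\widehat\Gamma$, which is coamenable.

If $B=\C^2$, then $\beta$ is the flip. Writing $\rho(s)=z_1\ot s_1+z_2\ot s_2$, the defining relations say that $s_1,s_2$ are self-adjoint unitaries commuting with $C(H)$. Hence $C(\GG)=C^*(\Gamma)\ot C(H)$ with $\Gamma=\langle s_1,s_2\rangle$. By \eqref{EqDelta}, $\Delta(s_i)\in s_iC(H)\ot\Pol(\GG)$. Therefore, for $g\in\Gamma$ and $a\in C(H)$,
$$h_\GG(ga)1=(\id\ot h_\GG)\Delta(ga)\in gC(H),$$
so $h_\GG(ga)=0$ unless $g=1$. Thus $h_\GG=\tau_\Gamma\ot h_H$ is faithful on $C(\GG)$, and $\GG$ is coamenable.
\end{proof}

\end{document}
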